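\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathbf e}
\title{Average size and limit shape of simultaneous core partitions with distinct parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the order of magnitude of the average size of an $(s,t)$-core partition with distinct parts for almost all coprime pairs $s<t$. It is $s^{5/2}\sqrt{\log s}$, against $s^3$ for unrestricted cores. The average had been found only for $t=ms\pm1$ and $t=s+2$. When $t/s$ is close to a fraction $b/a$ for which $r=|at-bs|$ is even and at least four, we prove an asymptotic analogue of Armstrong's formula. For fixed $r$, the normalized size converges in law to a functional of $r/2$ independent Brownian excursions. For growing $r$, the Young diagram has an explicit limit shape.
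\end{abstract}

\section{Introduction}

Let $\lambda=(\lambda_1\ge\dots\ge\lambda_\ell)$ be a partition, possibly empty, with size $|\lambda|=\sum_i\lambda_i$ and length $\ell(\lambda)=\ell$. It has distinct parts if all these inequalities are strict. The hook of a cell in its Young diagram consists of that cell, the cells to its right, and the cells below it. We call $\lambda$ an $(s,t)$-core if no hook has exactly $s$ or $t$ cells. For coprime $s,t$ there are finitely many such partitions. We choose $\lambda$ uniformly among those with distinct parts and write $A(s,t)=\E|\lambda|$.

Without the restriction on parts, Anderson \cite{Anderson} counted the cores, and Olsson and Stanton \cite{OS} found their largest size. Armstrong \cite{AHJ} conjectured that their average size is $(s-1)(t-1)(s+t+1)/24$. This was proved by Johnson \cite{Johnson} and again by Wang \cite{Wang}. Even-Zohar \cite{EZ} found the limit law of the size.

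Amdeberhan \cite{Amdeberhan} asked for the number, largest size, and average size of $(s,s+1)$-cores with distinct parts. Xiong \cite{Xiong} answered all three questions; Straub \cite{Straub} obtained the number independently and proposed the study of arbitrary coprime pairs. Aydemir \cite{Aydemir} recently found the largest size and length for every coprime pair.

Much less is known about the average. For fixed $m$, it has order $s^2$ when $t=ms\pm1$; see Zaleski \cite{Zaleski} and Xiong and Zang \cite{XZ}. Normal limit laws for $t=s+1$ and for $t=ms+1$, $m\ge3$, are proved in \cite{KST} and \cite{LSX}. For $t=s+2$, Zaleski and Zeilberger \cite{ZZ} found by computer a polynomial formula with leading term $5s^3/128$. We know of no earlier result on the order of $A(s,t)$ for any other family with $s\to\infty$.

We show that neither $s^2$ nor $s^3$ is typical. Put $Y=\sqrt{s\log s}$. For $0<\eta\le1$, call $(s,t)$ \emph{$\eta$-regular} if
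\begin{equation}\label{eq:regular}
|at-bs|\ge\eta\,\frac sY\min\{1,Y^2/a^2\}\qquad(a,b\in\Z,\ 1\le a<s).
\end{equation}

\begin{theorem}\label{thm:order}
Fix $K>1$ and $\eta$. There is a constant $C$ such that every $\eta$-regular coprime pair with $2\le s<t\le Ks$ satisfies
\begin{equation}\label{eq:order}
C^{-1}s^{5/2}\sqrt{\log s}\le A(s,t)\le Cs^{5/2}\sqrt{\log s}.
\end{equation}
With probability tending to one as $s\to\infty$, the size $|\lambda|$ obeys the same bounds, and $\ell(\lambda)$ is within a factor $C$ of $s^{5/4}(\log s)^{1/4}$.
\end{theorem}

\begin{corollary}\label{cor:almost}
Let $\omega(s)\to\infty$. All but $o(X^2)$ coprime pairs $2\le s<t\le X$ satisfy \eqref{eq:order} with $\omega(s)$ in place of $C$. If the partial quotients of $t/s$ are at most $Q$, then \eqref{eq:order} holds with $C$ depending only on $Q$.
\end{corollary}

For example, \eqref{eq:order} holds for consecutive Fibonacci numbers. Close to a suitable fraction, we determine the asymptotics completely. Let $\e,\e_1,\e_2,\ldots$ be independent standard Brownian excursions on $[0,1]$, and put $\Phi(u)=\frac12\int_u^\infty e^{-2v^2}\,dv$.

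\begin{theorem}\label{thm:sharp}
Fix $K>1$. Let $s\to\infty$ through coprime pairs with $s<t\le Ks$. Suppose there are coprime positive integers $a,b$, which may vary with the pair, such that $r=|at-bs|$ is even and
\begin{equation}\label{eq:range}
r\ge4,\qquad r=o\bigl(\sqrt{s/\log s}\bigr),\qquad a=o(r\log s).
\end{equation}
Put $Z=\sqrt{st(s+t)/r}$. Then
\begin{equation}\label{eq:sharp}
A(s,t)\sim\frac{st(s+t)}{r}\left(\frac{8-\pi}{64}-\frac{10-3\pi}{96r}\right).
\end{equation}
If $r$ is fixed, then in distribution
\begin{equation}\label{eq:law}
\frac{|\lambda|}{Z^2}\longrightarrow\frac1{2r}\sum_{i=1}^{r/2}\int_0^1\e_i^2-\frac1{2r^2}\Biggl(\sum_{i=1}^{r/2}\int_0^1\e_i\Biggr)^2.
\end{equation}
If $r\to\infty$, then in probability, for each $u>0$,
\begin{equation}\label{eq:shape}
\frac{|\lambda|}{Z^2}\to\frac{8-\pi}{64},\qquad\frac{\ell(\lambda)}Z\to\sqrt{\frac\pi{32}},\qquad\frac{\lambda_{\lceil Z\Phi(u)\rceil}}Z\to u+\Phi(u)-\Phi(0).
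\end{equation}
\end{theorem}

Taking $a=b=1$ covers $(s,s+r)$ for all even $r\ge4$ with $r=o(\sqrt{s/\log s})$. This range ends at the scale where \eqref{eq:sharp} meets \eqref{eq:order}. Corollary \ref{cor:density} shows that \eqref{eq:sharp} holds to any prescribed accuracy for a positive proportion of pairs, and that $\omega$ cannot be replaced by a constant. We do not obtain an asymptotic formula for almost all pairs, and families with small odd $r$, such as $(s,s+3)$, are not covered.

As in \cite{Aydemir}, we divide the occupied abacus columns into runs. The main step writes the number of cores with given occupied columns in terms of a forward and a backward probability. This bounds the number of empty columns and of runs. A contour argument in the manner of Peierls \cite{Peierls} then controls the run widths.

Sections \ref{sec:columns}-\ref{sec:bounds} establish these estimates, Section \ref{sec:order} proves the order of magnitude, and Section \ref{sec:sharp} proves the asymptotic formula and the limit laws.

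\section{Columns and run weights}\label{sec:columns}

Let $s,t$ be coprime with $1/K\le t/s\le K$, and put
$$n=s+t,\qquad p=t/n,\qquad q=s/n.$$
We allow $s>t$, since some bounds will be applied to both $(s,t)$ and $(t,s)$. We assume that $n$ is large. The positive constants $c,C$ may change from line to line. They and all implied constants depend only on $K$, unless stated otherwise.

\subsection{Beta-sets and supports}

Let $B=\{\lambda_i+\ell-i:1\le i\le\ell\}$ be the beta-set of $\lambda$. The partition is an $(s,t)$-core exactly when $\Z_{\ge0}\setminus B$ is closed under adding $s$ and $t$. It has distinct parts exactly when $B\cap(B+1)=\varnothing$; see \cite[Lemmas 2.1 and 2.2]{Kravitz}.

We arrange $B$ in columns modulo $n$. A \emph{site} is a residue $\rho\in\Z/n\Z$, represented in $[0,n)$. Its \emph{height} $x(\rho)$ is the number of elements of $B$ congruent to $\rho$. For a core, $z(\rho)=\rho+nx(\rho)$ is the least nonnegative integer of this class outside $B$. The core conditions become $x(0)=0$ and
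$$z(\rho)-z(\rho-s)\in\{s,-t\},$$
which is Anderson's lattice path. We call the step into $\rho$ \emph{up} or \emph{down} in these two cases. A site is \emph{rising} if $\rho<s$ and \emph{falling} otherwise. The change of height is
\begin{equation}\label{eq:steps}
\begin{array}{c|cc}
x(\rho)-x(\rho-s)&\text{up}&\text{down}\\\hline
\rho\text{ rising}&1&0\\
\rho\text{ falling}&0&-1.
\end{array}
\end{equation}
Let $\langle\cdot\rangle$ denote the average over all sites. Summing $\ell(\lambda)=|B|$ and $|\lambda|=\sum_{b\in B}b-\binom{|B|}2$ by columns gives
\begin{equation}\label{eq:size}
\ell(\lambda)=\langle z\rangle-\frac{n-1}2,\qquad|\lambda|=\frac{\langle z^2\rangle-\langle z\rangle^2}2-\frac{n^2-1}{24}.
\end{equation}
In particular $|\lambda|\le n^4$, since $z\le st$.

The \emph{support} is the set $S=B\cap[0,n)$ of \emph{occupied} sites, those of positive height. The other sites are \emph{empty}. A \emph{run} is a maximal string $R=(\rho,\rho+s,\ldots)$ in $S$, and $|R|$ is its \emph{width}. A string is \emph{admissible} if it begins in $[0,s)$ and ends in $[0,t)$. A \emph{filling} of it is a choice of positive heights that obeys \eqref{eq:steps} and has height one at both ends. Let $\nu(R)$ be the number of fillings. Put
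$$M=n-2|S|,\qquad s_1=|S\cap[0,s)|,\qquad t_1=|S\cap[0,t)|,$$
and let $N$ be the number of runs. If $S\cap(S+1)=\varnothing$, then $M$ counts the \emph{vacancies}, the pairs $\rho,\rho+1$ of empty sites.

\begin{lemma}\label{lem:support}
A set $S$ is the support of an $(s,t)$-core with distinct parts if and only if $0\notin S$, $S\cap(S+1)=\varnothing$, and all its runs are admissible. There are then $\nu(S)=\prod_R\nu(R)$ such cores, and
\begin{equation}\label{eq:counts}
N\le M,\qquad|s-2s_1-qM|\le2N,\qquad|t-2t_1-pM|\le2N.
\end{equation}
\end{lemma}
\begin{proof}
Consecutive elements of $B$ occupy adjacent sites, and adjacent occupied sites are themselves consecutive elements of $B$. By \eqref{eq:steps}, a run must start at a rising site and be followed by a falling site. Conversely, every admissible string can be filled with ones, and different runs are filled independently.

If a run starts at $\rho$, then $1\le\rho<s$ and the preceding site $\rho+t$ is empty. So is $\rho+t-1$, since otherwise $\rho-1\in B$. Hence $N\le M$. Among $\rho+s,\ldots,\rho+ws$, exactly $\lfloor(\rho+ws)/n\rfloor$ sites are rising, so $|s_1-q|S||\le N$. This is the second inequality, and interchanging $s,t$ gives the third.
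\end{proof}

From now on, a support means a set satisfying these conditions. Given its support, our random core consists of independent uniform fillings of the runs.

\subsection{The two weights}

Give up steps weight $p$ and down steps weight $q$. For an admissible string $R$, let $f(R)$ be the total weight of its fillings, including the steps that enter and leave $R$. This is the probability that a walk with independent steps, started at the preceding empty site, begins with the run $R$. Therefore
\begin{equation}\label{eq:mass}
\sum_{R\text{ starting at }\rho}f(R)\le p.
\end{equation}
Define
$$P_{s,t}(S)=q^{s-2s_1}\prod_Rf(R),\qquad\Omega=(p^tq^s)^{-1/2}.$$

\begin{lemma}\label{lem:factor}
Every support satisfies $P_{t,s}(S)=p^{t-2t_1}\prod_Rf(R)$ and
\begin{equation}\label{eq:factor}
\nu(S)=\Omega\sqrt{P_{s,t}(S)P_{t,s}(S)}.
\end{equation}
\end{lemma}
\begin{proof}
The steps that touch $S$ are the $s_1$ steps into occupied rising sites and the $t_1$ steps from occupied sites into falling sites. If they all preserved height, their weight would be $q^{s_1}p^{t_1}$. An increase of height multiplies this by $p/q$ and a decrease by $q/p$. There are equally many of each, so
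$$\prod_Rf(R)=\nu(S)q^{s_1}p^{t_1}.$$
This expression is symmetric in $s,t$, and both assertions follow.
\end{proof}

\begin{lemma}\label{lem:excursion}
An admissible string $R$ of width $w$ satisfies $f(R)\asymp w^{-3/2}$. For a uniform filling, each moment of $\max_Rz/(n\sqrt w)$ is bounded. As $w\to\infty$, the path $z/\sqrt{stw}$ along $R$, rescaled to $[0,1]$, converges in law to $\e$ in $L^2[0,1]$, uniformly in $s,t,R$.
\end{lemma}
\begin{proof}
We may assume that $w$ is large. A filling is a path of $w-1$ steps between two fixed values in $[n,2n)$ that never goes below $n$. Its number of up steps is within one of $p(w-1)$. Thus all paths with these endpoints have total weight $\asymp w^{-1/2}$. The same holds for paths between the two empty sites bounding $R$.

We apply the cycle lemma \cite{DM}. Every path has a cyclic shift of its steps lying weakly above its chord, and this shift is a filling. On the other hand, a filling together with its entering and leaving steps lies strictly above the chord of this longer path. At most one cyclic shift of any path has that property. Hence $f(R)\asymp w^{-3/2}$.

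Let $\xi$ be a uniform filling. To define $\zeta$, take a uniform path with the same endpoints and shift its steps cyclically to a uniformly chosen point that is lowest relative to the chord. Then $\zeta$ lies weakly above the chord. The probability of a given such path is inversely proportional to its number of contacts with the chord, counting the endpoints once. We claim that, in stochastic order,
\begin{equation}\label{eq:sandwich}
\zeta-n\preceq\xi\preceq\zeta.
\end{equation}
By Holley's criterion \cite{Holley,AD}, probability measures on a finite distributive lattice satisfy $\mu_1\preceq\mu_2$ if $\mu_1(u\wedge v)\mu_2(u\vee v)\ge\mu_1(u)\mu_2(v)$ for all $u,v$. We use pointwise minima and maxima of paths. For the right inequality, $u\wedge v$ is a filling, and $u\vee v$ is weakly above the chord with no more contacts than $v$. For the left one, every filling $v$ is strictly above the chord lowered by $n$. Thus $u\wedge v$ has the same contacts with that chord as $u$, and $u\vee v$ is a filling. This proves \eqref{eq:sandwich}.

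The maximum of $\zeta$ is at most $2n$ plus the range of a bridge whose steps are $O(n)$ and are sampled without replacement. Serfling's maximal inequality \cite{Serfling} gives Gaussian tails for $\max\zeta/(n\sqrt w)$, and hence the moment bounds. The steps have variance $(1+o(1))st$, so the rescaled bridge converges to a Brownian bridge \cite[Theorem 24.1]{Billingsley}. Shifting a Brownian bridge to its minimum gives $\e$ \cite{Vervaat}, so $\zeta/\sqrt{stw}$ converges to $\e$. Finally, \eqref{eq:sandwich} gives a coupling with $\xi\le\zeta$ and $\E(\zeta-\xi)\le n$ at every site. With the moment bounds, this transfers the convergence to $\xi$.
\end{proof}

\section{Bounds for vacancies and runs}\label{sec:bounds}

Identify $(k,y)\in\Z^2$ with the site $k+ys$. We call $k$ its \emph{strand} and $y$ its \emph{row}. Runs are then vertical, and distinctness forbids occupied horizontal neighbors. The identification is modulo the lattice
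$$\Lambda=\{(at-bs,a+b):a,b\in\Z\},$$
which has index $n$. In this section we fix integers $a,b$ with
\begin{equation}\label{eq:vector}
(a,b)\equiv(s,t)\pmod2,\quad j=a+b>0,\quad r=|at-bs|>0,\quad\Delta=j+r\log n\le n^{2/3}.
\end{equation}
Thus $r$ and $n-j$ are even. We put $W=n/r$, and we also assume
\begin{equation}\label{eq:noshort}
\Lambda\cap\bigl([-2,2]\times[-K-2,K+2]\bigr)=\{0\}.
\end{equation}
Both assumptions are preserved when $(s,a)$ and $(t,b)$ are interchanged.

\subsection{Ordering the sites}

Choose $\varepsilon=\pm1$ with $\varepsilon js\equiv r\pmod n$. For any integer $\theta_0$, define the \emph{rank}
$$\theta(\rho)=(\varepsilon j\rho+\theta_0)\bmod n\in[0,n).$$
Modulo $n$, adding $s$ to a site adds $r$ to its rank, and adding $\varepsilon$ adds $j$. Since $\gcd(j,n)$ divides $r$ and $j$, the sets
$$V=\{\rho:\theta(\rho)\ge n-r\},\qquad H=\{\rho:\theta(\rho)<j\}$$
have $r$ and $j$ elements, respectively. We visit the sites in order of increasing rank, breaking ties arbitrarily. Then $\rho-s$ precedes $\rho$ unless $\rho-s\in V$, and $\rho-\varepsilon$ precedes $\rho$ unless $\rho\in H$.

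A rising site $\rho$ is \emph{blocked} if $\rho-\varepsilon$ is occupied. It is \emph{open} if both $\rho-\varepsilon$ and $\rho-s$ are empty. In a support, an open site is empty or starts a run, and every run starts at an open site. There are $s-s_1$ empty rising sites, each either blocked or open, and $s_1+O(1)$ of them are blocked. So the number $m$ of empty open sites is $s-2s_1+O(1)$. By \eqref{eq:counts},
\begin{equation}\label{eq:open}
P_{s,t}(S)\asymp q^m\prod_Rf(R),\qquad\#\{\text{open sites}\}=m+N\ge qM/2-O(1).
\end{equation}

\begin{lemma}\label{lem:runs}
Let $g\ge0$ be a function on admissible strings such that $\sum f(R)g(R)\le p$ over the strings starting at any given site. For each set $\Sigma$ of sites,
$$\sum_SP_{s,t}(S)\prod_Rg(R)\le C2^j,$$
where $S$ ranges over supports whose runs meeting $V$ have $\Sigma$ as their set of first sites.
\end{lemma}
\begin{proof}
Fix the set of blocked sites in $H$, in at most $2^j$ ways. First choose the runs starting in $\Sigma$, with weights $fg$. Then visit the sites. At each open site outside $\Sigma$, either leave it empty with weight $q$, or start a run $R$ with weight $f(R)g(R)$.

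Ranks increase along any run that avoids $V$, so such a run is chosen before its other sites are visited. Earlier choices therefore determine whether the current site is open. The alternatives at each choice have total weight at most one, so the same holds for all outcomes together. Each support with the fixed blocked set is an outcome of weight $q^m\prod_Rf(R)g(R)$. Now apply \eqref{eq:open}.
\end{proof}

This procedure does not prevent a new run from starting next to an old one. We use the resulting loss of weight to control the vacancies.

\begin{lemma}\label{lem:vacancies}
There is $\delta=\delta(K)>0$ such that $\sum_SP_{s,t}(S)e^{\delta M}\le e^{C\Delta}$.
\end{lemma}
\begin{proof}
Fix as boundary data the heights on $V$ and the blocked sites in $H$. There are at most $(n+1)^r2^j$ choices. Visit the sites and toss an independent coin at each, showing up with probability $p$ and down otherwise. At a blocked site whose predecessor $\rho-s$ is empty, assign height zero. At every other site, follow the coin according to \eqref{eq:steps}, replacing a negative height by zero. Use the boundary data for $\rho-s$ when it lies in $V$, and for blocking when $\rho\in H$.

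The process \emph{succeeds} if it produces a core with distinct parts that agrees with the data. Each such core is produced with probability $q^m\prod_Rf(R)/\nu(R)$. By \eqref{eq:open}, it suffices to find $\delta'>0$ for which
\begin{equation}\label{eq:success}
\E\bigl[e^{\delta'\#\{\text{open sites}\}};\ \text{success}\bigr]\le e^{O(r+j)}.
\end{equation}

For a rising site $\rho$, let $\rho'=\rho+hs$ be the next rising site, so $1\le h\le K+2$. The \emph{block} of $\rho$ consists of the sites $\rho+k\varepsilon+ys$ with $|k|\le1$ and $0\le y\le h$. They are distinct by \eqref{eq:noshort}. Call $\rho$ \emph{good} if its block avoids $V\cup H\cup\{0,s\}$. All but $O(r+j)$ rising sites are good. For a good site, the first and last rows of the block are rising and the other rows are falling. The sites with $k=0,1$, other than $\rho$, are visited after $\rho$.

When a good open site $\rho$ is reached, we define an event $E_\rho$ that excludes success.

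If $\rho'-\varepsilon$ has been visited and is occupied, let $E_\rho$ require up at $\rho,\rho+s,\ldots,\rho'$. All these sites become occupied, and $\rho'$ is adjacent to $\rho'-\varepsilon$.

Otherwise, let $E_\rho$ require down at $\rho$, down at $\rho'-\varepsilon$ if it has not been visited, up at $\rho'$, and up at $\rho+\varepsilon+ys$ for $0\le y\le h$. The strand $k=-1$ of the block is then empty, and the strand $k=0$ is empty before $\rho'$. Thus $\rho'$ is open and becomes occupied. The site $\rho+\varepsilon$ is not blocked, so the whole strand $k=1$ is occupied. Hence $\rho'$ and $\rho'+\varepsilon$ are both occupied.

In either case, $E_\rho$ depends on untossed coins in the block and has conditional probability at least $c$. Each block meets $O(1)$ others, so the good sites split into $O(1)$ classes with disjoint blocks. For one class, consider the product, over its open sites reached so far, of
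$$\frac{\Pr(E_\rho^{\,c}\mid\text{coins tossed so far})}{\Pr(E_\rho^{\,c}\mid\text{coins tossed before }\rho)}.$$
Each toss changes at most one factor, so this is a martingale of mean one. On success, every factor ends with value at least $(1-c)^{-1}$. H\"older's inequality over the classes gives \eqref{eq:success}.
\end{proof}

\subsection{Supports with few vacancies}

\begin{lemma}\label{lem:lower}
We have $\sum_S\nu(S)\ge\Omega\,nW^{-3r/4}e^{-C(r+j)}$.
\end{lemma}
\begin{proof}
Put $\chi(\rho)=\frac{n+j}2\rho\bmod n$. Since $js=an-(at-bs)$ and $a+s$ is even, we have $\chi(s)\equiv\pm r/2\pmod n$. In particular, $\gcd(\frac{n+j}2,n)$ divides $r/2$.

Let $J\subset[1,n-1]$ consist of $(n-j)/2$ consecutive integers. Then $J$ and $J+\chi(1)$ are disjoint modulo $n$, so $\chi^{-1}(J)$ contains no adjacent sites. It avoids zero and consists of $r/2$ runs, each of width $(n-j)/r+O(1)$. Delete $O(1)$ sites from both ends of each run to make it admissible. The result is a support $S$ with $N=r/2$ and $M=j+O(r)$. Lemmas \ref{lem:support}-\ref{lem:excursion} give
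$$\nu(S)=\Omega\,q^{(s-2s_1)/2}p^{(t-2t_1)/2}\prod_Rf(R)\ge\Omega\,W^{-3r/4}e^{-C(r+j)}.$$
There are at least $n/2$ choices of $J$. Each support arises from $O(r)$ of them, since $\chi(S)$ comes within $O(r)$ of both ends of $J$.
\end{proof}

\begin{proposition}\label{prop:tame}
Put $\mathcal E(S)=M+\sum_R\log|R|$. There is an integer $M_0\asymp\Delta$ such that the support of the random core satisfies $\mathcal E(S)\le M_0$ with probability at least $1-n^{-10}$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:excursion}, Lemma \ref{lem:runs} applies to $g(R)=c|R|^{1/4}$. There are at most $(n+1)^r$ choices of $\Sigma$, so $\sum_SP_{s,t}(S)\prod_Rg(R)\le e^{C\Delta}$. Since $N\le M$, a sufficiently small $\kappa>0$ satisfies
$$e^{\kappa\mathcal E}\le\Bigl(\prod_Rg(R)\Bigr)^{4\kappa}\bigl(e^{\delta M}\bigr)^{1-4\kappa}.$$
Lemma \ref{lem:vacancies} and H\"older's inequality give $\sum_SP_{s,t}(S)e^{\kappa\mathcal E}\le e^{C\Delta}$. The same bound holds for $P_{t,s}$. By \eqref{eq:factor} and Cauchy-Schwarz, $\sum_S\nu(S)e^{\kappa\mathcal E}\le\Omega e^{C\Delta}$. Dividing by the bound of Lemma \ref{lem:lower} gives $\E e^{\kappa\mathcal E}\le e^{C\Delta}$. Markov's inequality finishes the proof, because $\Delta\ge\log n$.
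\end{proof}

Call a support \emph{tame} if $\mathcal E(S)\le M_0$. Its runs of width less than $n^{1/4}$ cover at most $M_0n^{1/4}=o(n)$ sites, while $|S|=n/2-o(n)$. Thus for every tame support,
\begin{equation}\label{eq:wide}
\text{at most }4M_0/\log n\text{ runs together cover at least }n/3\text{ sites}.
\end{equation}

\subsection{The wall}

The bound \eqref{eq:wide} makes runs wide on average. A parity obstruction bounds their widths from above. Call a site $\rho$ a \emph{break} if $\rho-s$ and $\rho$ are not both occupied. A run contains no break other than its first site.

\begin{lemma}\label{lem:wall}
Let $S$ be a support with $M<n$. There are a primitive vector $(i',j')$ of $\Lambda$ with $i'>0$, $|j'|\le M$, and breaks $(k,y_k)$, $k\in\Z$, such that
\begin{equation}\label{eq:wall}
y_{k+i'}=y_k+j',\qquad\sum_{k=1}^{i'}|y_k-y_{k-1}|\le M.
\end{equation}
Every run has width at most $n/i'+4M$.
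\end{lemma}
\begin{proof}
Color $(k,y)$ by the parity of $k+\mathbf1_S(k+ys)$, and mark the dual edges separating neighbors of different colors. A marked vertical edge separates two empty sites. A marked horizontal edge separates an empty site from an occupied one. The marked edges are $\Lambda$-invariant. On the torus $\mathbb R^2/\Lambda$, they have even degree at every vertex, and exactly $M$ of them are vertical.

One of $(s,-1),(t,1)\in\Lambda$ has odd first coordinate. A lattice path from the origin to this vector joins different colors, so it closes up on the torus and crosses an odd number of marked edges. Decompose the marked edges into simple cycles. A contractible cycle is crossed an even number of times, so some cycle is not contractible. Its class $(i',j')$ is primitive, and $|j'|\le M<n$. Since $(0,j')\in\Lambda$ forces $n\mid j'$, we may orient the cycle so that $i'>0$.

Lift the cycle to the plane, and let its last crossing of strand $k$ lie between rows $y_k-1$ and $y_k$. These crossings occur in the order of $k$, which gives \eqref{eq:wall}. The points $(k,y_k)$ lie within vertical distance $2M$ of the line through $(0,y_0)$ with slope $j'/i'$. The $\Lambda$-translates of this line have vertical spacing $n/i'$. Successive breaks in any strand are therefore at most $n/i'+4M$ rows apart.
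\end{proof}

\section{Proof of the order of magnitude}\label{sec:order}

\begin{proof}[Proof of Theorem \ref{thm:order}]
Here constants may also depend on $\eta$, and we may assume that $s$ is large. Let $(i',j')=(at-bs,a+b)$ be a nonzero vector of $\Lambda$. If $|i'|<s$, then $a\ne0$, and $an=i'+j's$ gives $|a|\le|j'|$. Hence \eqref{eq:regular} implies
\begin{equation}\label{eq:dioph}
|i'|\ge\eta sY/y^2\qquad\text{whenever }|j'|\le y\text{ and }Y\le y<s.
\end{equation}
Taking $y=Y$, we see that every nonzero vector has norm $|i'|\log n+|j'|\ge\eta Y$. This proves \eqref{eq:noshort}. Since $n\log n\asymp Y^2$, Minkowski's second theorem gives a basis $v_1,v_2$ of $\Lambda$ with norms $O(Y)$. One of $v_1,v_2,v_1+v_2$ has $(a,b)\equiv(s,t)\pmod2$. Its coordinates are nonzero because its norm is less than $n$. After a change of sign, it satisfies \eqref{eq:vector} with $\Delta=O(Y)$.

Condition on a tame support. The vector in Lemma \ref{lem:wall} has $|j'|=O(Y)$, so $i'\ge cs/Y$ by \eqref{eq:dioph}. All run widths are therefore $O(Y)$. The runs in \eqref{eq:wide} have mean width at least $cn\log n/Y\ge cY$. By convexity,
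$$\sum_R|R|^{3/2}\asymp n\sqrt Y.$$

By Lemma \ref{lem:excursion} and independence of the fillings, $n^{-1}\sum_{\rho\in S}z(\rho)$ has conditional mean $\asymp\sum_R|R|^{3/2}$ and variance $O(\sum_R|R|^3)=O(nY^2)=o(n^2Y)$. By \eqref{eq:size}, it differs from $\ell(\lambda)$ by $O(n)$. Thus $\ell(\lambda)\asymp n\sqrt Y$ with probability tending to one. Distinctness gives $|\lambda|\ge\ell(\lambda)^2/2$, which proves both lower bounds for the size.

For the upper bounds, \eqref{eq:size} gives $|\lambda|\le\langle z^2\rangle/2$. The conditional mean of $\langle z^2\rangle$ is $O(n^2+n\sum_R|R|^2)=O(n^2Y)$, and its variance is $O(n^2\sum_R|R|^4)=o(n^4Y^2)$. Supports that are not tame contribute at most $n^4\cdot n^{-10}$ to $A(s,t)$. Since $n^2Y\asymp s^{5/2}\sqrt{\log s}$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:almost}]
For given $s,a$ and $\beta>0$, at most $2\beta$ residues $t$ modulo $s$ have $at$ congruent to a nonzero integer in $[-\beta,\beta]$. Indeed, that integer must be a multiple of $\gcd(a,s)$, and each multiple accounts for $\gcd(a,s)$ residues. Since $\sum_{a\ge1}\min\{1,Y^2/a^2\}\le2Y$, at most $4\eta s$ residues coprime to $s$ violate \eqref{eq:regular}. Hence at most $(4\eta+1/K)X^2$ coprime pairs $s<t\le X$ fail the hypotheses of Theorem \ref{thm:order}. Letting $\eta\to0$ and $K\to\infty$ proves the first assertion.

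If the partial quotients are at most $Q$, then $t\le(Q+1)s$ and $|at-bs|\ge s/((Q+2)a)$ for $1\le a<s$. The pair is therefore $1/(Q+2)$-regular.
\end{proof}

\section{Proof of the asymptotic formula}\label{sec:sharp}

Assume the hypotheses of Theorem \ref{thm:sharp}. Since $r$ is even and both $(a,b)$ and $(s,t)$ are coprime pairs, they agree modulo $2$. Also $j=O(a)$, so \eqref{eq:vector} holds, with
\begin{equation}\label{eq:scales}
j=o(r\log n),\qquad M_0\asymp r\log n=o(W),\qquad W\ge\sqrt n.
\end{equation}
The vector $v=(at-bs,j)$ is primitive in $\Lambda$. Any vector of $\Lambda$ in the box \eqref{eq:noshort} has determinant $O(r+j)<n$ with $v$, so it is a multiple of $v$. As $r\ge4$, it is zero. Thus Section \ref{sec:bounds} applies.

\subsection{Run widths}

\begin{proposition}\label{prop:widths}
Every run of a tame support has width at most $W+4M_0$. There is a sequence $\gamma\to0$ such that, with probability tending to one, the runs of width less than $(1-\gamma)W$ cover at most $\gamma n$ sites.
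\end{proposition}
\begin{proof}
We first identify the wall of a tame support. If the vector $(i',j')$ of Lemma \ref{lem:wall} is not $\pm v$, its determinant with $v$ gives $n\le rM_0+ji'$. Hence $i'\ge n/(2j)$, and all run widths are $O(M_0)$. This contradicts \eqref{eq:wide}, since $M_0^2/\log n=o(n)$. Therefore $(i',j')=(r,-\varepsilon j)$, and the first assertion follows.

\emph{Records.} For each tame support, choose breaks $(k,y_k)$ as in Lemma \ref{lem:wall}, with $0\le y_0<n$. By \eqref{eq:wall}, the number of possible sequences is at most
$$n2^r\binom{M_0+r}r\le n(C\log n)^r.$$
Define the \emph{level} of $(k,y)$ to be $y-y_0+\varepsilon jk/r-4M_0$. The chosen breaks have levels in $[-6M_0,-2M_0]$. The points with $0\le k<r$ and level in a half-open interval of length $W$ represent every site once. We index strands modulo $r$, translating by $(r,-\varepsilon j)$.

Choose $\theta_0$ so that the rank is $r$ times the level, modulo $n$. Then $V$ has one site $v_k$ in each strand, with level in $[-1,0)$. If $v_k$ is occupied, its run starts at $(k,y_k+u_k)$ for some $0\le u_k\le6M_0$. Call $k$ \emph{old} if this start is at least $\log n$ rows before $v_k$. Adjacent strands cannot both be old, because the rows of $v_k$ and $v_{k+1}$ differ by at most $j/r+1<\log n$.

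The \emph{record} of the support consists of $(y_k)$ and the set $\Sigma$ of these starts. In each strand there are $O(\log n)$ possibilities that are not old, and $\sum_{u\le6M_0}1/(u+1)=O(\log n)$. Hence
\begin{equation}\label{eq:records}
\sum_{\text{records}}\ \prod_{k\text{ old}}\frac1{u_k+1}\le n(C\log n)^{2r}.
\end{equation}

\emph{Weights.} Fix a record. Let $T$ consist of the sites $(k,y_k)$ and, for each old $k$, the site $(k,y_k+u_k)$ and its two horizontal neighbors. These are breaks of every support with this record, and their levels lie in $[-7M_0,0)$. Let $d(\rho)$ be the least $d\ge1$ with $\rho+ds\in T$, and put
$$L=\log^2n,\qquad\psi(\rho)=\frac1{d(\rho)+L}.$$
A run starting at $\rho$ has width $w\le d(\rho)$. Call it \emph{interrupted} if both $w$ and $d(\rho)-w$ are at least $W^{3/4}$, and let $I$ be the number of interrupted runs. For a string $R$ starting at $\rho$ with width $w\le d(\rho)$, set
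$$G(R)=\exp\Bigl(\tfrac32\sum_{\rho'\in R}\psi(\rho')\Bigr)\,W^{\frac14\mathbf1_{\{R\text{ interrupted}\}}}.$$
Set $G(R)=0$ for wider strings. With $U=d(\rho)+L$, the exponential factor is at most $(U/(U-w))^{3/2}$. By \eqref{eq:mass} and Lemma \ref{lem:excursion}, the strings starting at $\rho$ satisfy
$$\sum_Rf(R)G(R)\le p+C\sum_{w\le U/2}\frac{w^{-1/2}}U+C\sum_{i\ge L}i^{-3/2}+CW^{1/4}\sum_{i\ge W^{3/4}}i^{-3/2}\le p\Bigl(1+\frac C{\log n}\Bigr).$$
The first two error terms come from $w\le U/2$ and from $w>U/2$, with $i=U-w$. The last comes from interrupted strings, using $w^{-3/2}(U/(U-w))^{3/2}\le Cw^{-3/2}+C(U-w)^{-3/2}$.

Apply Lemma \ref{lem:runs} to $g=G/(1+C/\log n)$. Since $N\le M_0$, the tame supports with the given record satisfy
\begin{equation}\label{eq:bonus}
\sum_SP_{s,t}(S)\exp\Bigl(\tfrac32\sum_{\rho\in S}\psi(\rho)\Bigr)W^{I/4}\le e^{O(r+j)}.
\end{equation}

\emph{The exponent.} Put $\psi_*(\rho)=\min\{\psi(\rho),\psi(\rho+1)\}$. Every pair $\rho,\rho+1$ other than a vacancy contains an occupied site, so
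$$2\sum_{\rho\in S}\psi(\rho)\ge\sum_\rho\psi_*(\rho)-M/L.$$
We estimate the last sum on two families of sites in each strand $k$. Put $\beta_k=|y_{k+1}-y_k|$. At the site $i$ rows below row $\min\{y_k,y_{k+1}\}$, we have $\psi_*\ge1/(i+\beta_k+L)$. We use these sites for $1\le i\le W/2$.

Next suppose that $k'\in\{k,k+1\}$ is old; there is at most one such $k'$. At the site $i$ rows below row $y_{k'}+u_{k'}$, we have $\psi_*\ge1/(i+L)$. We use these sites for $1\le i\le u_{k'}$. They lie in rows at least $y_{k'}$, so the two families are disjoint. All the sites used are distinct modulo $\Lambda$, since their levels lie in an interval of length $W/2+O(M_0)<W$. Each old strand is used twice, and therefore
$$\sum_\rho\psi_*(\rho)\ge\sum_{k\bmod r}\log\frac W{2(\beta_k+L+1)}+2\sum_{k\text{ old}}\log\frac{u_k+1}{L+1}.$$
Since $\sum_k\beta_k\le M_0=O(r\log n)$, concavity of the logarithm gives
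$$\frac32\sum_{\rho\in S}\psi(\rho)\ge\frac{3r}4\log W+\sum_{k\text{ old}}\log(u_k+1)-O(r\log\log n).$$

Substitute this in \eqref{eq:bonus} and sum over records using \eqref{eq:records}. We obtain
$$\sum_{S\text{ tame}}P_{s,t}(S)W^{I/4}\le nW^{-3r/4}e^{O(j+r\log\log n)}.$$
Interchanging $s,t$ gives the same bound for $\sum_{S\text{ tame}}P_{t,s}(S)$. Now \eqref{eq:factor}, Cauchy-Schwarz, Lemma \ref{lem:lower}, and \eqref{eq:scales} yield
$$\E\bigl[W^{I/8};\ S\text{ tame}\bigr]\le e^{O(j+r\log\log n)}=W^{o(r)}.$$
By Markov's inequality, $I/r\to0$ in probability.

\emph{Conclusion.} Take levels in $[0,W)$, so that $T$ has levels at least $W-7M_0$, and put $h=W^{3/4}+10M_0=o(W)$. Call a run \emph{main} if it covers the levels $[W-2h,W-h]$ in some strand. This cannot happen in two adjacent strands, so there are at most $r/2$ main runs.

Suppose that a run has width at least $W^{3/4}$, is not interrupted, and contains a site of level at most $W-2h$. It continues to within $W^{3/4}+1$ rows of the next site of $T$, so it is main. The runs that are not main therefore cover at most
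$$M_0W^{3/4}+I(W+4M_0)+(2h+1)r$$
sites, which is $o(n)$ in probability. Thus at most $r/2$ runs, each of width at most $(1+o(1))W$, cover $(1-o(1))rW/2$ sites. All but $o(r)$ of them have width $(1-o(1))W$, which proves the second assertion.
\end{proof}

\subsection{The limit laws}

We use the following formulas for the Brownian excursion \cite{Chung,Janson}:
\begin{equation}\label{eq:brownian}
\int_0^1\Pr(\e(\tau)>v)\,d\tau=e^{-2v^2},\qquad\E\Bigl(\int_0^1\e\Bigr)^2=\frac5{12}.
\end{equation}
The first gives $\E\int\e=\sqrt{\pi/8}$ and $\E\int\e^2=1/2$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Passing to subsequences, we may assume that $r$ is fixed or tends to infinity. We have $Z^2=stW$ and $n=o(Z)$. Condition on a tame support satisfying the conclusion of Proposition \ref{prop:widths}. It has $(1+o(1))r/2$ runs of width $(1+o(1))W$, and exactly $r/2$ such runs if $r$ is fixed. Its other runs have width at most $2W$ and cover $o(n)$ sites.

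Let $F(v)$ be $v^2$ or $\max\{v-u,0\}$ with $u\ge0$. The empty sites contribute $o(1)$ to $\langle F(z/Z)\rangle$. By Lemma \ref{lem:excursion}, the other runs contribute $o(1)$ in mean. The runs of width $(1+o(1))W$ contribute independent terms. After multiplication by $r$, each term has bounded moments and converges in law to $\int_0^1F(\e)$, jointly for the different choices of $F$.

For fixed $r$, substituting these limits for $F(v)=v^2$ and $F(v)=v$ in \eqref{eq:size} gives \eqref{eq:law}.

For $r\to\infty$, Chebyshev's inequality and \eqref{eq:brownian} give, in probability,
$$\langle z^2\rangle/Z^2\to\tfrac14,\qquad\langle\max\{z/Z-u,0\}\rangle\to\Phi(u).$$
Since $\Phi(0)=\sqrt{\pi/32}$, the first two limits in \eqref{eq:shape} follow from \eqref{eq:size}. The number of beta-numbers at least $uZ$ is $\langle\max\{z-uZ,0\}\rangle+O(n)=Z(\Phi(u)+o(1))$. As $\Phi$ is strictly decreasing, the beta-number $\lambda_i+\ell-i$ with $i=\lceil Z\Phi(u)\rceil$ is $Z(u+o(1))$. This gives the third limit.

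On tame supports, Lemma \ref{lem:excursion} bounds the conditional mean of $|\lambda|^2/Z^4\le\langle z^4\rangle/Z^4$. The remaining supports contribute at most $n^8\cdot n^{-10}$ to $\E|\lambda|^2$. Hence $|\lambda|/Z^2$ is uniformly integrable, and its mean converges to the mean of its limit. By \eqref{eq:brownian}, the right side of \eqref{eq:law} has mean
$$\frac18-\frac1{2r^2}\left[\frac r2\cdot\frac5{12}+\frac r2\Bigl(\frac r2-1\Bigr)\frac\pi8\right]=\frac{8-\pi}{64}-\frac{10-3\pi}{96r}.$$
This proves \eqref{eq:sharp} in both cases.
\end{proof}

For example, as $s\to\infty$ through odd integers,
$$A(s,s+4)\sim\frac{38-3\pi}{768}\,s^3.$$
With $r=2$, the right side of \eqref{eq:sharp} would be asymptotic to $7s^3/96$ for $t=s+2$, instead of the value $5s^3/128$ in \cite{ZZ}. That family violates \eqref{eq:noshort}.

\begin{corollary}\label{cor:density}
Let $\delta>0$. For all large $X$, at least $c(\delta)X^2$ coprime pairs $s<t\le X$ admit positive integers $a,b$ for which $r=|at-bs|$ satisfies
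$$r\le\delta\sqrt{s/\log s},\qquad\left|\frac{rA(s,t)}{st(s+t)}-\frac{8-\pi}{64}\right|<\delta.$$
In particular, the first assertion of Corollary \ref{cor:almost} fails for every constant $\omega$.
\end{corollary}
\begin{proof}
Put $r_0=\gamma\sqrt{X/\log X}$ and $a_0=\gamma^2\sqrt{X\log X}$. Consider coprime $a,b$ with $a_0/2\le a\le a_0$ and $3/2\le b/a\le2$, even $r\in[r_0,2r_0]$, and coprime solutions of $at-bs=r$ with $X/4\le s\le X/3$. For some small fixed $\gamma$ and all large $X$, they all satisfy the stated inequalities. Otherwise a sequence of exceptions with $\gamma\to0$ would contradict Theorem \ref{thm:sharp}.

Choose $s',t'$ with $at'-bs'=1$. The solutions are $(s,t)=r(s',t')+k(a,b)$, and $\gcd(s,t)=\gcd(r,k)$. Here $k$ ranges over an interval of length $\asymp X/a_0$, which exceeds $r$ when $\gamma$ is small. There are $\asymp a_0^2$ choices of $(a,b)$, and the sum of $\varphi(r)/r$ over the even $r$ is $\asymp r_0$, where $\varphi$ is Euler's function. We obtain $\asymp a_0r_0X=\gamma^3X^2$ solutions. No pair occurs twice, since two choices $(a,b)$, $(a',b')$ would satisfy $|ab'-a'b|s\le4a_0r_0<s$. Finally, for small $\delta$ these pairs have $A(s,t)\ge c\delta^{-1}s^{5/2}\sqrt{\log s}$ with an absolute constant $c$.
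\end{proof}

\end{document}
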